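\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\keywords{products of exponentials, Stein spaces, unipotent matrices, Wiman--Valiron theory}
\subjclass{15A54, 15A16, 32E10, 30D20}

\begin{document}
\title{The number of exponential factors of a holomorphic matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$, a holomorphic map from an open Riemann surface to $\SL_n(\C)$ is a product of two exponentials. This fails in all higher dimensions: for every $n\ge2$ we construct a holomorphic map $\C^2\to\SL_n(\C)$ which needs three. For null-homotopic maps on a Stein space of dimension $d$, three exponentials suffice once $n\ge cd\log(2d)$, and $cd$ suffice for all $n$, where $c$ is an absolute constant.
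\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Stein space and $G$ a complex Lie group with Lie algebra $\mathfrak g$. A holomorphic map $A:X\to G$ is a \emph{product of $k$ exponentials} if
$$A=e^{B_1}\cdots e^{B_k}$$
with holomorphic $B_1,\dots,B_k:X\to\mathfrak g$. Only null-homotopic maps can be of this form. If $G=\SL_n(\C)$ and $\dim X<\infty$, all of them are, see \cite{IK1,DK}. For $n\geq2$ let $e(n,d)$ be the least $k$ which works for all null-homotopic holomorphic maps from $d$-dimensional Stein manifolds to $\SL_n(\C)$. Kutzschebauch and Studer \cite{KS} pointed out the problem of computing this number and proved $e(2,1)=2$. We compute it for $d\le2$ and all $n$, and for arbitrary $d$ and all large $n$.

\begin{theorem}\label{curves}
For every $n\ge2$, every holomorphic map from an open Riemann surface to $\SL_n(\C)$ is a product of two exponentials.
\end{theorem}

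For $n\ge3$ the best previous bound was three, see \cite{DK,HKS}. Two factors were known for the Banach algebra of a compact bordered Riemann surface, by Leiterer \cite{Le} for $n=2$ and by Brudnyi \cite{Br2} for all $n$. In a Banach algebra one can separate the eigenvalues of a triangular matrix by multiplying them with large constants, which is impossible for unbounded functions. Our second result shows that Theorem~\ref{curves} does not extend to higher dimensions for any size of the matrices.

\begin{theorem}\label{plane}
For every $n\ge2$ there is a holomorphic map $\C^2\to\SL_n(\C)$ which is not a product of two exponentials, even if exponents of nonzero trace are allowed.
\end{theorem}

To our knowledge this is the first example of this kind in dimension two, also for $n=2$. The previous bounds were $2\le e(n,2)\le3$, see \cite{HKS}. The map is explicit, and the obstruction comes from the growth of entire functions. Our third result gives the matching upper bound for large matrices.

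\begin{theorem}\label{stable}
There is an absolute constant $c$ with the following property. Let $X$ be a reduced Stein space of dimension $d\ge1$ and $A:X\to\SL_n(\C)$ a null-homotopic holomorphic map. Then $A$ is a product of at most $cd$ holomorphic unitriangular matrices. If $n\ge cd\log(2d)$, then $A$ is a product of three holomorphic unipotent matrices.
\end{theorem}

A holomorphic unipotent matrix is the exponential of a holomorphic nilpotent one. The bound of six unitriangular factors due to Dennis and Vaserstein \cite{DV} gives four exponentials for $n$ beyond a threshold which is not explicit. For Banach algebras see \cite{Ph,Br2}. We know of no earlier explicit upper bound for $d\ge3$, compare the survey \cite{HK}. Phillips \cite{Ph} showed that continuous maps on a $d$-dimensional manifold may need about $d/(2n^2)$ exponentials, so one cannot expect three factors for all $n$, nor a bound of smaller order in $d$.

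\begin{corollary}\label{values}
For all $n\ge2$ we have $e(n,1)=2$ and $e(n,2)=3$. For $d\ge3$ we have $3\le e(n,d)\le cd$, and $e(n,d)=3$ if $n\ge cd\log(2d)$.
\end{corollary}

\begin{proof}
One exponential does not suffice in positive dimension \cite[Section 4]{HKS}. In dimension two, five unitriangular factors suffice by \cite{IK2} and \cite[Remark 1.2]{Br1}, and these can be regrouped into three exponentials \cite[Proposition 4.1]{HKS}. The rest follows from the three theorems, after pulling the map of Theorem~\ref{plane} back to $\C^d$.
\end{proof}

\begin{corollary}
Corollary~\ref{values} also holds with $\GL_n(\C)$ in place of $\SL_n(\C)$.
\end{corollary}

\begin{proof}
A null-homotopy of $A$ provides a holomorphic logarithm $\varphi$ of $\det A$ such that $e^{-\varphi/n}A$ is null-homotopic in $\SL_n(\C)$. The scalar $\varphi/n$ can be added to any one exponent. The lower bounds allow exponents of arbitrary trace.
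\end{proof}

We do not determine the exact value of $e(n,d)$ for $d\ge3$ and $n<cd\log(2d)$.

In what follows, Riemann surfaces are connected and discrete sets are closed. Matrices are holomorphic unless stated otherwise. We conjugate freely by invertible holomorphic matrices, since this preserves both exponentials and unipotent matrices.

\section{Proof of Theorem~\ref{curves}}
Let $X$ be an open Riemann surface and $n\ge3$. We use that vector bundles on $X$ are trivial and that finite jets of functions can be prescribed on a discrete set. The main step is the following statement.

\begin{proposition}\label{split}
Every holomorphic $A:X\to\SL_n(\C)$ can be written as $A=Y_1e^C$, where $Y_1,C:X\to\Mat_n(\C)$ are holomorphic and $Y_1$ has constant, pairwise distinct eigenvalues.
\end{proposition}

As in Sourour's factorization theorem over fields \cite{So}, we conjugate $A$ to a product of two triangular matrices with prescribed diagonals. One diagonal entry cannot be kept constant, and we have to control the points where it meets the others.

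Call a complex matrix \emph{thin} if it differs from a scalar matrix by a matrix of rank at most one. The thin matrices form an algebraic set. A $3\times3$ matrix has a cyclic vector if and only if it is not thin.

\begin{lemma}\label{thin}
Proposition~\ref{split} holds if $A(x)$ is thin for all $x$.
\end{lemma}

\begin{proof}
Since $n\ge3$, there is exactly one $\lambda(x)$ for which $A(x)-\lambda(x)$ has rank at most one. The function $\lambda$ is locally bounded with analytic graph, hence holomorphic, and it has no zeros. We can write $A=\lambda(I+\delta pq)$ with a function $\delta$, a nowhere vanishing column $p$ and a nowhere vanishing row $q$. With $\kappa=qp$ we have $1+\delta\kappa=\lambda^{-n}$.

The function $\kappa$ determines the pair $(p,q)$ up to a holomorphic change of basis. Indeed, we may assume $p=e_1$ and $q=(\kappa,q')$. A change of basis fixing $e_1$ replaces $q'$ by $q'-\kappa w$ with any constant $w\in\C^{n-1}$. For almost all $w$ this row has no zeros, as $n-1\geq 2$, and a further change of basis turns it into $(1,0,\dots,0)$.

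We may therefore assume $p=(1,\frac\kappa n,\dots,\frac\kappa n)^t$ and $q=(\frac\kappa n,1,\dots,1)$. Let $\omega=e^{2\pi i/n}$ and $D=\diag(\omega,\dots,\omega^n)$. Then
$$\det\big(z-(I+\delta pq)D\big)=(z^n-1)\Big(1-\frac{\delta\kappa}n\sum_{j=1}^n\frac{\omega^j}{z-\omega^j}\Big)=z^n-\lambda^{-n}.$$
So $Y_1=AD$ has characteristic polynomial $z^n-1$, and $D^{-1}$ is an exponential.
\end{proof}

\begin{lemma}\label{vector}
Let $M:X\to\Mat_m(\C)$ be nowhere scalar. If $m\ge3$, assume also that $M$ is not everywhere thin. Then there is a holomorphic $v:X\to\C^m$ such that $v$ and $Mv$ are linearly independent at every point. Subject to this condition, the values of $v$ can be prescribed on a discrete set $\Sigma$.
\end{lemma}

\begin{proof}
Let $m\ge3$. Enlarge $\Sigma$ so that it contains the points where $M$ is thin. Choose $v_0$ with admissible values on $\Sigma$, including the prescribed ones, and a function $h$ with zero set $\Sigma$. The analytic set $\{(x,z):x\notin\Sigma,\ z\wedge M(x)z=0\}$ has dimension at most $m-1$. Its image under $(x,z)\mapsto(z-v_0(x))/h(x)$ thus misses some $a\in\C^m$, and we take $v=v_0+ha$.

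Let $m=2$ (compare \cite{Gu}). Cyclic vectors exist locally, so $\cO^2$ is locally free of rank one over $\cO[M]$. It is therefore a line bundle on the possibly non-reduced Stein curve $X'=\{\det(z-M(x))=0\}\subset X\times\C$. As $H^1(X',\cO^*)=H^2(X',\Z)=0$, there is a global cyclic vector $v_0$. Every cyclic vector of $M(x)$ has the form $e^{a+bM(x)}v_0(x)$, and it remains to interpolate $a$ and $b$ on $\Sigma$.
\end{proof}

We now describe one \emph{elimination step}. Let $S=I+\delta M$ be invertible of size $m$, with $\delta\not\equiv0$ and with $M$ and $v$ as in Lemma~\ref{vector}. Let $\rho=1+\delta\kappa$ be a function without zeros, the \emph{pivot}. In a holomorphic basis beginning with $v$ and $(M-\kappa)v$,
\begin{equation}\label{step}
S=\begin{pmatrix}\rho&r\\ \delta\epsilon&T\end{pmatrix}
=\begin{pmatrix}1&0\\ \delta\epsilon/\rho&I\end{pmatrix}
\begin{pmatrix}\rho&r\\0&S'\end{pmatrix}.
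\end{equation}
Here $\epsilon$ is the first standard column, and $S'=I+\delta M'$ with the holomorphic matrix $M'=(T-I)/\delta-\epsilon r/\rho$. Let $w$ be a holomorphic row with $w\epsilon=0$. Conjugation by $\left(\begin{smallmatrix}1&w\\0&I\end{smallmatrix}\right)$ keeps the first column of $S$ and replaces $M'$ by
\begin{equation}\label{shear}
M'_w=M'-\epsilon wS'/\rho .
\end{equation}
Only the first row changes, and at each point it is an injective affine function of $w(x)\in\C^{m-2}$.

\begin{lemma}\label{next}
Let $m\ge3$. Suppose that $M(x_0)$ is not thin and that $v(x_0)$ is not in the range of $M(x_0)-\lambda$ for any eigenvalue $\lambda$. Then $w$ can be chosen so that $M'_w$ is nowhere scalar. If $m\ge4$, we can also arrange that $M'_w(x_0)$ is not thin. If $m=3$, we can also prescribe $w$ on any discrete set of points at which $v$ is cyclic.
\end{lemma}

\begin{proof}
Let $N_\lambda$ be $M'-\lambda$ with its first row deleted. Its rank equals the rank of $M-\lambda$ modulo the span of $v$ and $Mv$. If $N_\lambda(x_0)=0$, the range of $M(x_0)-\lambda$ lies in this span. Having dimension at least two, it equals the span and contains $v(x_0)$, which is excluded. So the analytic set $E$ of points where some $N_\lambda$ vanishes misses $x_0$ and is discrete.

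Outside $E$ the matrix $M'_w$ is never scalar. At a point of $E$ at most one value of $w$ makes it scalar, and we avoid these values by interpolation. If $m=3$, then $E$ contains no point at which $v$ is cyclic. If $m\ge4$, only finitely many $N_\lambda(x_0)$ have rank one. For each of them the first row of $M'_w(x_0)-\lambda$ has to avoid a line. This is possible because $m-2\ge2$.
\end{proof}

\begin{lemma}\label{log}
Let $Y:X\to\GL_n(\C)$ have the eigenvalues $e^\varphi$ and $n-1$ distinct constants $\mu_j$. Suppose that each $e^\varphi-\mu_j$ has only simple zeros and that $Y$ is diagonalizable at these zeros. Then $Y$ has a holomorphic logarithm.
\end{lemma}

\begin{proof}
The spectral projection for $\mu_j$ is
$$\Pi_j=\frac{Y-e^\varphi}{\mu_j-e^\varphi}\prod_{k\ne j}\frac{Y-\mu_k}{\mu_j-\mu_k}.$$
At a zero of the denominator the numerator equals $\prod_k(Y-\mu_k)=0$, so $\Pi_j$ is holomorphic. A logarithm is $\varphi(I-\sum\Pi_j)+\sum(\log\mu_j)\Pi_j$.
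\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
By Lemma~\ref{thin} we may assume that $A$ is not everywhere thin. Let $\delta$ be a greatest common divisor of the entries of $A-a_{11}I$. Since $a_{11}^n\equiv1 \bmod\delta$, there is a holomorphic $\theta$ with $e^\theta\equiv a_{11}\bmod\delta$. Then $e^{-\theta}A=I+\delta M$. The matrix $M$ is nowhere scalar, since it differs by a scalar from a nowhere vanishing matrix with $(1,1)$ entry zero. With $\varphi=-n\theta$ we have $\det(e^{-\theta}A)=e^\varphi\equiv1\bmod\delta$.

Perform $n-3$ elimination steps with pivot $1$, using Lemmas~\ref{vector} and~\ref{next}. After a conjugation,
$$e^{-\theta}A=L_0\begin{pmatrix}U_0&V\\0&S\end{pmatrix}$$
with $L_0$ lower and $U_0$ upper unitriangular. Here $S=I+\delta M$ has size three and determinant $e^\varphi$, and the new $M$ is nowhere scalar and not everywhere thin. Two more steps, with pivots $e^\varphi$ and $1$, will give $e^{-\theta}A=LU$, where $L$ is lower unitriangular and $U$ is upper triangular with diagonal $(1,\dots,1,e^\varphi,1,1)$.

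Before performing them, choose distinct constants $\mu_j\notin\{0,1\}$, for $1\le j\le n$ and $j\ne n-2$. We require that $e^\varphi-\mu_j$ has only simple zeros, and that on its zero set $\Sigma_j$ we have $\delta\ne0$ and $M$ is not thin. This excludes only countably many values. Put
$$\Lambda_0=\diag(\mu_1,\dots,\mu_{n-3}),\qquad \Lambda=\Lambda_0\oplus\diag(1,\mu_{n-1},\mu_n).$$
Then $Y_1=L\Lambda^{-1}$ has constant distinct eigenvalues, and $A=Y_1e^\theta Y$ with $Y=\Lambda U$. By Lemma~\ref{log} it suffices to make $Y$ diagonalizable on each $\Sigma_j$. We do so by prescribing on these sets the data $v,w$ of the first of the two steps and the vector $v'$ of the second. All computations below take place at one point $x\in\Sigma_j$.

Let $j\le n-3$. The part of column $n-2$ of $Y$ above the diagonal is $\Lambda_0Vv$. The matrix $Y$ is diagonalizable exactly when this vector lies in the range of $\Lambda_0U_0-\mu_j$, which is a hyperplane. So $v$ must lie in a subspace of dimension at least two. As $M$ is not thin, this subspace contains a $v$ with $v\wedge Mv\ne0$, and we prescribe it.

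Let $j\in\{n-1,n\}$ and write $\mu=\mu_{n-1}$, $\mu'=\mu_n$. We prescribe a cyclic vector $v$. For all but finitely many values of $w\in\C$, the resulting $r$ and $S'$ in \eqref{step} satisfy
\begin{equation}\label{generic}
r\wedge rS'\ne0,\qquad \tau\coloneqq\tr S'-2\notin\{0,(\mu'-\mu)^2/(\mu\mu')\}.
\end{equation}
Indeed, the first condition says that the first coordinate function $\xi$ is a cyclic covector of $S$, that is, $\xi$ annihilates no eigenvector. As $w$ varies, $\xi$ runs through all covectors with $\xi v=1$ and $\xi Sv=e^\varphi$. No eigenvector lies in the span of $v$ and $Sv$, so each of the finitely many eigenlines excludes one $w$. For the second condition, $S'_{21}\ne0$ because $v$ is cyclic, so $\tau$ is a nonconstant affine function of $w$ by \eqref{shear}. We prescribe $w$ so that \eqref{generic} holds.

Since $\det S'=1$, in the basis $v',(S'-1)v'$ we have
$$S'=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&\tau\\0&1\end{pmatrix}.$$
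The last $2\times2$ block of $Y$ is thus $\left(\begin{smallmatrix}\mu&\mu\tau\\0&\mu'\end{smallmatrix}\right)$. Its eigenvector for $\mu_j$ is $Q_jv'$, where $Q_{n-1}=I$ and $Q_n=\mu\tau+(\mu'-\mu)(S'-1)$. The matrix $Y$ is diagonalizable exactly when $rQ_jv'=0$. Now $\det Q_n=\tau(\mu\mu'\tau-(\mu'-\mu)^2)\ne0$ and $Q_j$ commutes with $S'$. Hence $rQ_j$ is a cyclic covector of $S'$, and its kernel is spanned by a vector $v'$ which is not an eigenvector. We prescribe this $v'$.

Finally, prescribe $v$ as in Lemma~\ref{next} at one further point $x_0$. Lemmas~\ref{vector} and~\ref{next} now provide $v$, then $w$, and then $v'$, with all the prescribed values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
The case $n=2$ is \cite[Theorem 1]{KS}. For $n\ge3$ write $A=Y_1e^C$ as in Proposition~\ref{split}. Then $Y_1=\sum\lambda_j\Pi_j$ with constants $\lambda_j$ and holomorphic projections $\Pi_j$ of rank one, so $Y_1=e^B$ with $B=\sum(\log\lambda_j)\Pi_j$. The function $\tr B+\tr C$ is a constant in $2\pi i\Z$, which we make zero by changing $\log\lambda_1$. Moving the scalar $\frac1n\tr B$ from $B$ to $C$ makes both exponents traceless.
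\end{proof}

\section{Proof of Theorem~\ref{plane}}
Up to a scalar factor, our example differs from the identity by a matrix of rank at most one. The main ingredient is the following rigidity property of such perturbations.

\begin{proposition}\label{rigid}
Let $B,C:\C\to\Mat_n(\C)$ be entire. Assume that $e^B-e^C$ has rank at most one everywhere and that $\tr B-\tr C$ is a constant $\varphi$ with $\re\varphi\ne0$. Then
$$R(x,z)\coloneqq\frac{\det(z-e^{C(x)})}{\det(z-e^{B(x)})}=R_0(e^{-\beta(x)}z)$$
for some rational function $R_0$ and some entire function $\beta$.
\end{proposition}

We first fix notation. The eigenvalues $b_1,\dots,b_n$ of $B$ and $c_1,\dots,c_n$ of $C$ are holomorphic functions on a connected finite branched Galois covering $V\to\C$. For a function $f$ on $V$ put
$$\mu(f)=\#\{k:e^{b_k}\equiv f\}-\#\{k:e^{c_k}\equiv f\}.$$
We call $f$ a \emph{pole} if $\mu(f)>0$ and a \emph{zero} if $\mu(f)<0$. Then
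\begin{equation}\label{balance}
R=\prod_f(z-f)^{-\mu(f)},\qquad\sum_f\mu(f)=0,\qquad\prod_ff^{\mu(f)}=e^\varphi .
\end{equation}
An eigenvalue $a$ of $B$ or $C$ is \emph{active} if $\mu(e^a)\ne0$. The list of active eigenvalues is nonempty and Galois invariant, so its mean $\beta$ is an entire function. After subtracting $\beta I$ from $B$ and $C$, their sum is zero, and we have to show that they are constant.

For $m\in\Z$ let $D_m=\prod(a-a'-2\pi im)$, where the product is over all ordered pairs of active eigenvalues for which the factor is not identically zero. This is an entire function. Translate $x$ so that no $D_m$ vanishes at $0$. Then $\inf_m|D_m(0)|>0$. Let $m_0$ be the largest integer for which some $b_k-b_l$ or $c_k-c_l$ is identically $2\pi im_0$. Put
$$\Delta=\prod_{|m|\le nm_0}D_m,\qquad F_f=\prod_{h\ne f}(1-h/f)^{-\mu(h)}$$
for each zero or pole $f$. The next lemma says that the denominators of $F_f$ cancel, except for a factor of small growth.

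\begin{lemma}\label{divide}
If $f$ is a pole and $g$ is a zero, the following functions are holomorphic on $V$:
$$\Delta^nF_f,\qquad \frac{\Delta^n}{F_g},\qquad \frac{\Delta^{2n}F_f}{F_g\,(1-f/g)(1-g/f)}.$$
\end{lemma}

\begin{proof}
The leading Laurent coefficient of $R$ at $z=f$ is $\rho_f=f^{\mu(f)}F_f$, and that of $1/R$ at $z=g$ is $\rho_g=g^{-\mu(g)}/F_g$. Put $Y_1=e^B$, $Y_2=e^C$ and $G_k(z)=(z-Y_k)^{-1}$. Then
\begin{gather}
R(z)=1+\tr\big((Y_1-Y_2)G_1(z)\big),\label{one}\\
\tr\big(G_1(z)G_2(w)\big)=\frac{\tr G_2(w)-\tr G_1(z)}{z-w}+\frac{1-R(z)/R(w)}{(z-w)^2}.\label{two}
\end{gather}
To see this at a given point, write $Y_2-Y_1=pq$ with a column $p$ and a row $q$. Then $R=1-qG_1p$, which is \eqref{one}, and $G_2=G_1+G_1pqG_1/R$. Now \eqref{two} follows from $R'/R=\tr G_2-\tr G_1$ and
$$G_1(z)G_1(w)^2=\frac{G_1(z)-G_1(w)}{(z-w)^2}+\frac{G_1(w)^2}{z-w}.$$

Fix $y_0\in V$ and let $f=e^{b_1}$. Link two indices $k,l$ if $b_k(y_0)=b_l(y_0)$ or $e^{b_k}\equiv e^{b_l}$. Let $J$ be the set of indices joined to $1$ by a chain of links. The spectral projection $\Pi$ of $B$ for the $b_k$ with $k\in J$ is holomorphic near $y_0$. At generic nearby points it is also the spectral projection of $Y_1$ for the corresponding $e^{b_k}$.

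For $k\in J$ we have $b_k(y_0)-b_1(y_0)=2\pi im$ with $|m|\le nm_0$. Let $f'$ run through the poles other than $f$ among the $e^{b_k}$, $k\in J$. It follows that $d_f=\prod(f-f')$ divides $\Delta$ near $y_0$. Put $P(z)=(z-f)^{\mu(f)-1}\prod(z-f')^n$. Multiply \eqref{one} by $P(z)$ and add the residues at the $e^{b_k}$, $k\in J$. At generic points this gives
$$d_f^n\rho_f=\tr\big((Y_1-Y_2)P(Y_1)\Pi\big).$$
The right side is holomorphic near $y_0$, which proves the first claim. The second is symmetric, with corresponding objects $\tilde\Pi,\tilde P,d_g$ for $C$ and $g$.

Write $R=Q_0/P_0$ in lowest terms. The right side of \eqref{two} is the sum of two parts. The first is $\sum_h(z-h)^{-1}(w-h)^{-1}$, taken over the cancelled factors $z-h$. The second has denominator dividing $P_0(z)Q_0(w)$, because the left side has no pole along $z=w$. Multiply by $P(z)\tilde P(w)$ and add the residues in both variables, over the eigenvalues belonging to $\Pi$ and $\tilde\Pi$ respectively. The left side gives the holomorphic function $\tr(P(Y_1)\Pi\tilde P(Y_2)\tilde\Pi)$. The first part gives holomorphic terms $P(h)\tilde P(h)$. The second part contributes only at $(f,g)$, where the residue is $-d_f^nd_g^n\rho_f\rho_g/(f-g)^2$. This proves the third claim.
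\end{proof}

Next we rescale near points of maximal modulus, in the manner of Wiman--Valiron theory \cite{Hay}. We use Cartan's estimate \cite[Chapter I, Theorem 11]{Lev}: if $H$ is holomorphic on $|\zeta|\le2er$ with $H(0)=1$, and $0<\eta<1$, then
$$\log|H|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|\zeta|=2er}|H|$$
on $|\zeta|\le r$, outside discs whose radii sum to at most $4\eta r$.

\begin{lemma}\label{rescale}
Suppose that some active eigenvalue is nonconstant. Then, along a sequence of integers $j\to\infty$, there are $x_j\in\C^*$ and $\sigma_j>0$ with the following properties. Put $M=e^j$ and $x=x_je^{\sigma_j\zeta}$, and let $\Omega_j$ be a connected component of the pull-back of $V$ to $\Omega=\{|\zeta|<10\}$.
\begin{enumerate}
\item[(a)] Uniformly on $\Omega_j$, each active eigenvalue satisfies $a=M(s_ae^\zeta+o(1))$, with constants $s_a$ which are not all equal. We write $s_f=s_a$ if $f=e^a$.
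\item[(b)] Outside \emph{exceptional discs} in $\Omega$ whose radii sum to $o(1)$, we have $\log|\Delta|=o(M)$ and, for distinct zeros or poles $f,h$,
$$\log|1-h/f|=M\max\{0,\re((s_h-s_f)e^\zeta)\}+o(M).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log\max_a|a|$ is subharmonic on $\C$ and unbounded above. So its maximum $\psi(t)$ over $|x|=e^t$ is convex and tends to infinity. Let $t(u)$ be the concave inverse function, defined for large $u$. The numbers $\sigma_j=t(j+1)-t(j)$ are nonincreasing and have infinite sum.

Fix $L$ and $\varepsilon>0$. If $\sigma_{j+L}<(1-\varepsilon)\sigma_{j-L}$, then $\sigma_j\le(\sigma_{j-L}-\sigma_{j+L})/\varepsilon$, so these $\sigma_j$ have finite sum. The same is true of the $\sigma_j$ with $\sigma_j<j^{-2}$. Hence there is a sequence of $j$ along which $\sigma_j\ge j^{-2}$ and $\sigma_{j+L}/\sigma_{j-L}\to1$ for every $L$. By concavity,
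$$\psi(t(j)+\sigma_ju)=j+u+o(1)$$
locally uniformly in $u\in\R$. Choose $x_j$ on the circle $|x|=e^{t(j)}$ with $\max_a|a|=M$ over $x_j$.

The monic polynomial with roots $ae^{-\zeta}/M$ has coefficients which are entire in $\zeta$. Its roots have modulus at most $1+o(1)$, locally uniformly on $\C$. Along a subsequence it converges, and by Liouville's theorem the limit does not depend on $\zeta$. The limit roots have sum zero and one of them has modulus one, so they are not all equal. Since $\Omega_j$ is connected, (a) follows along a further subsequence.

For (b), let $K$ denote constants independent of $j$ and $m$. If $|m|>KM$, all factors of $D_m$ have modulus at least one on $\Omega_j$. Let $|m|\le KM$. Then $\log|D_m|\le Kj$ on any fixed compact set of the $\zeta$-plane and on the circle $|x|=|x_j|$. By Jensen's formula, the mean of $\log|D_m|$ over this circle is at least $-K$. The segment $\zeta\in[0,i]$ covers an arc of angle at least $j^{-2}$, so it contains a point where $\log|D_m|\ge-Kj^3$.

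Apply Cartan's estimate around that point with $r=11$ and $\eta=M^{-2}$. It gives $\log|D_m|\ge-Kj^4$ on $\Omega$, outside discs of total radius $O(M^{-2})$. There are $O(M)$ values of $m$. Outside all these discs we thus have $\log|\Delta|=o(M)$, and every $a-a'$ with $e^a\not\equiv e^{a'}$ has distance at least $\exp(-Kj^4)$ from $2\pi i\Z$. This proves (b), because $|1-e^w|$ is comparable to $\max(1,|e^w|)\min(1,\operatorname{dist}(w,2\pi i\Z))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Suppose that some active eigenvalue is nonconstant, and apply Lemma~\ref{rescale}. Taking moduli in the last identity of \eqref{balance} gives $\sum\mu(f)s_f=0$. Therefore, outside the exceptional discs,
$$\log|F_f|=M\,T_f(e^\zeta)+o(M),\qquad T_f(\omega)=-\frac12\sum_h\mu(h)\,|\re((s_h-s_f)\omega)|.$$

We use the following observation. Let $T(\omega)=\sum_l\gamma_l|\re(\theta_l\omega)|$, with real $\gamma_l$ and with $\theta_l\in\C^*$ pairwise independent over $\R$. Suppose that holomorphic functions $H_j$ on $\Omega_j$ satisfy $\log|H_j|=M\,T(e^\zeta)+o(M)$ outside the exceptional discs. Then all $\gamma_l$ are nonnegative. Indeed, the maximum of $M^{-1}\log|H_j|$ over the fibre is subharmonic on $\Omega$. Any circle and its centre can be approximated by circles and centres which miss the exceptional discs. So $T(e^\zeta)$ has the sub-mean value property. Near a point of the line $\re(\theta_l\omega)=0$ only the $l$-th term fails to be harmonic, and hence $\gamma_l\ge0$. In particular $T\ge0$, and $T\equiv0$ if $T$ vanishes on an open set.

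The convex hull of the points $s_f$ has at least two vertices. For each vertex $s$ there is a nonempty open cone $\Gamma_s$ of $\omega$ such that $\re((s_h-s)\omega)<0$ whenever $s_h\ne s$. If $s_f=s$, then $T_f=0$ on $\Gamma_s$. By the observation and the first two claims of Lemma~\ref{divide}, $T_f\equiv0$.

Suppose that a pole $f$ and a zero $g$ lie at different vertices. The third function of Lemma~\ref{divide} then has $T=-|\re((s_f-s_g)\omega)|$, which is impossible. As there are at least two vertices, no vertex carries both a pole and a zero. Exchanging $B$ and $C$ if necessary, we fix a vertex $s$ which carries only poles. Put $N=\sum_{s_f=s}\mu(f)>0$.

For a pole $f$ at $s$ let
$$E_f=\prod_{s_h\ne s}(1-h/f)^{-\mu(h)}.$$
The factors of $F_f$ omitted here all have negative exponents, so $H=\Delta^n(E_f-1)$ is holomorphic. Since $T_f\equiv0$, we have $\log|H|\le o(M)$ outside the exceptional discs. By the maximum principle this holds on all of $|\zeta|\le9$.

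Choose a small closed disc $W$, centred on $[-\pi i,\pi i]$, with $e^W\subset\Gamma_s$. Over $W$ all the quotients $h/f$ in $E_f$ are exponentially small in $M$, so $\log|H|\le-\varepsilon M$ there for some $\varepsilon>0$. The two-constants theorem, applied to the maximum of $\log|H|$ over the fibre, gives $\log|H|\le-\varepsilon'M$ over $W+\pi i$ for some $\varepsilon'>0$.

Choose $y_j\in\Omega_j$ over $W+\pi i$ and outside the exceptional discs. Then $E_f(y_j)\to1$. But $e^\zeta\in-\Gamma_s$ at $y_j$, so all the quotients $h/f$ in $E_f$ tend to infinity there. Since $\sum_{s_h\ne s}\mu(h)=-N$, we obtain at $y_j$
$$N\log|f|+\sum_{s_h\ne s}\mu(h)\log|h|\to0 .$$
Multiply by $\mu(f)/N$ and sum over the poles $f$ at $s$. By \eqref{balance} the result is $\re\varphi=0$, a contradiction.
\end{proof}

We now construct the example. Let $(x,y)$ be coordinates on $\C^2$ and put
$$t=\sin\pi y,\qquad\varphi(y)=\gamma\int_0^y\sin^{2n^2}(\pi u)\,du,$$
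with $\gamma$ chosen so that $\varphi(m)=2\pi im$ for all $m\in\Z$. Let $e_0,\dots,e_{n-1}$ be the standard rows. Define a column $v$ and a row $\xi$ by
\begin{gather*}
v=(t^{n-1},xt^{n-2},\dots,x^{n-1})^t,\qquad
\xi=\frac{e^\varphi-1}{t^{n-1}}\,e_0+\sum_{k=0}^{n-2}h_k\,(xe_k-te_{k+1}),\\
\text{where}\quad h_k=x^{1+(n+1)k}\,t^{(n+1)(n-2-k)}.
\end{gather*}
Both are entire, and $\xi v=e^\varphi-1$. Hence
$$A=I+v\xi$$
has determinant $e^\varphi$. It equals $I$ at the points $p_m=(0,m)$, $m\in\Z$.

\begin{lemma}\label{jet}
Let $\Pi$ be a holomorphic matrix near $p_m$ such that $\xi\Pi v$ does not depend on $x$. Then $\Pi(p_m)$ is scalar.
\end{lemma}

\begin{proof}
Use $(x,t)$ as local coordinates. The entries $q_k$ of $\Pi(p_m)v$ are forms of degree $n-1$. Since $e^\varphi-1$ vanishes to order $2n^2+1$, the homogeneous part of $\xi\Pi v$ of degree $n^2-1$ is $\sum_kh_k(xq_k-tq_{k+1})$. It is divisible by $x$ and independent of $x$, so it is zero. Its summands involve disjoint sets of powers of $x$, so $xq_k=tq_{k+1}$ for all $k$. This forces $\Pi(p_m)v$ to be a constant multiple of $v$. The entries of $v$ are linearly independent over $\C$, and the claim follows.
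\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
We show that $e^{-\varphi/n}A$ is not a product of two exponentials. Otherwise $A=e^Be^{-C}$ with entire $B,C$. Then $e^B-e^C=v\xi e^C$ has rank at most one, and $\tr B-\tr C=\varphi+2\pi ik_0$ for some integer $k_0$. Let $R(x,y,z)$ be the quotient of characteristic polynomials as before. Proposition~\ref{rigid} applies for each $y$ in the dense open set $\{\re\varphi\ne0\}$. For such $y$, the set of residues of $R\,dz/z$ does not depend on $x$, and neither does that of $R^{-1}dz/z$.

Let $K_B$ be the finite set of integers $l$ such that $B$ and $B+2\pi il$ have a common eigenvalue at every point of $\C^2$. We claim:
\begin{quote}
$(*)$ Any two eigenvalues of $B(p_m)$ are joined by a chain of eigenvalues whose consecutive differences lie in $2\pi iK_B$.
\end{quote}
If not, split the spectrum of $B(p_m)$ into two nonempty parts such that no difference between the parts lies in $2\pi iK_B$. Let $\Pi$ be the holomorphic spectral projection of $B$ near $p_m$ for one part. Near $p_m$ and outside a proper analytic subset, the spectra of $e^B$ on the range and on the kernel of $\Pi$ are disjoint. At such points \eqref{one} shows that
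$$e^{-\varphi}\,\xi\Pi v=\tr\big((I-A^{-1})\Pi\big)$$
is a sum of residues of $R\,dz/z$ at distinct points. So for a dense set of $y$, the function $x\mapsto\xi\Pi v$ takes finitely many values on a dense set, and is constant. By continuity $\xi\Pi v$ does not depend on $x$. This contradicts Lemma~\ref{jet}, since $\Pi(p_m)\ne0,I$. Thus $(*)$ holds. The same argument with $1/R$ proves $(*)$ for $C$ and $K_C$.

By $(*)$, the spectra of $B(p_m)$ and $C(p_m)$ have diameters bounded independently of $m$. Their traces differ by $2\pi i(m+k_0)$. Hence every difference between an eigenvalue of $B(p_m)$ and one of $C(p_m)$ is $2\pi im/n+O(1)$. In particular, there is no integer $l$ for which $B$ and $C+2\pi il$ have a common eigenvalue everywhere. Countably many proper analytic subsets do not cover $\C^2$, so at some point $e^B$ and $e^C$ have no common eigenvalue.

At that point all eigenspaces of $e^B$ and $e^C$ are lines, since the two matrices agree on a hyperplane. Two eigenvalues of $B$ or of $C$ differing by a nonzero multiple of $2\pi i$ would give a larger eigenspace. Therefore $K_B=K_C=\{0\}$. By $(*)$, each of $B(p_m)$ and $C(p_m)$ has a single eigenvalue. These two eigenvalues are congruent modulo $2\pi i$, because $A(p_m)=I$. Comparing traces, $n$ divides $m+k_0$ for every $m\in\Z$. This is impossible for $n\ge2$.
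\end{proof}

\section{Proof of Theorem~\ref{stable}}
The proof has two ingredients. The first is an explicit bound for the number of rank one factors. The second packs these factors into three unipotent matrices, at the price of additional rows and columns. Let $X$ be a reduced Stein space of dimension $d\ge1$. All implied constants are absolute. A \emph{transvection} is a matrix $I+pq$ with a holomorphic column $p$ and a holomorphic row $q$ satisfying $qp=0$.

\begin{proposition}\label{count}
A null-homotopic holomorphic map $X\to\SL_n(\C)$ is a product of $O(n+d\log n)$ transvections. It is also a product of $O(d)$ unitriangular matrices.
\end{proposition}

We need the following Oka principle of Ivarsson and Kutzschebauch \cite[Proposition 2.8]{IK1}.

\begin{theorem}\label{oka}
Let $A:X\to\SL_m(\C)$ be holomorphic and null-homotopic. Let $F_1,\dots,F_K$, $K\geq3$, be continuous unitriangular matrices, alternately lower and upper, whose product has the same last row as $A$. Assume that at each point some $F_j$ with $j<K$ has a nonzero off-diagonal entry in its last row or column. Then the $F_j$ can be deformed to holomorphic unitriangular matrices without changing the last row of their product.
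\end{theorem}

We control $K$ by a standard consequence of Morse theory. See \cite{NR} for related estimates.

\begin{lemma}\label{short}
Let $m\ge2$ and let $\gamma:X\times[0,1]\to S^{2m-1}$ be continuous, with $\gamma(\cdot,0)$ constant. Then $\gamma$ is homotopic, relative to $X\times\{0,1\}$, to a continuous family of piecewise smooth paths of length $O(1+d/m)$.
\end{lemma}

\begin{proof}
Call the square root of the energy of a path its \emph{size}. It bounds the length, and it is additive under suitably parametrized concatenation. Put $j=\lfloor d/(m-1)\rfloor+1$. Geodesics longer than $j\pi$ have index at least $j(2m-2)>2d$. By \cite[\S17]{Mi}, for fixed non-conjugate endpoints and noncritical $\ell>j\pi$, the space of all paths is therefore $2d$-connected relative to the paths of size at most $\ell$.

Triangulate $X$ so that $\gamma(\cdot,1)$ maps each simplex into a ball of radius $\varepsilon=1/(10d)$. We argue by induction over the skeleta, starting with shortest geodesics over the vertices. Suppose that the paths over the boundary of a simplex have size at most $\ell$, where $\ell>j\pi$. Extend each path over the simplex by the shortest arc to a fixed nearby point, not conjugate to the initial point. Compress this family, relative to the boundary, to size $\ell+O(\varepsilon)$, and append the reversed arcs. On a collar of the boundary, shrink the resulting detours. The paths over the simplex now have size $\ell+O(\varepsilon)$. After $2d$ steps the bound is $j\pi+O(1)$.
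\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Let $A:X\to\SL_m(\C)$ be null-homotopic, $m\ge2$, with last row $w$. Apply Lemma~\ref{short} to the normalized last row of a homotopy from $I$ to $A$. Lift the resulting paths horizontally to paths in $\SU(m)$ starting at $I$. In the operator norm, the speed of the lift is at most twice that of the path. We subdivide continuously in $x$, by equal increments of time plus arc length. This writes the endpoint $g$ of the lift as a product of $O(1+d/m)$ continuous matrices within distance $1/2$ of $I$.

Each of these has a continuous decomposition into a lower unitriangular, a diagonal and an upper unitriangular matrix. A diagonal matrix of determinant one is a product of two matrices made of diagonal blocks $\diag(a,a^{-1})$ and $1$, and hence of eight continuous unitriangular matrices. So
$$F=\diag(1,\dots,1,|w|^{-1},|w|)\,g$$
is a product of $K=O(1+d/m)$ continuous unitriangular matrices and has last row $w$.

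The matrices $A$ and $F$ are the endpoints of paths starting at $I$ whose last rows are homotopic with fixed endpoints. By homotopy lifting, $AF^{-1}$ is null-homotopic in the group $H$ of matrices in $\SL_m(\C)$ with last row $(0,\dots,0,1)$. Insert three constant factors $l,I,l^{-1}$ at the beginning, to meet the hypothesis of Theorem~\ref{oka}. We obtain a holomorphic product $G$ of $K+3$ unitriangular matrices such that $AG^{-1}$ is null-homotopic in $H$.

The transvections supported in the last row form a group normalized by $\SL_{m-1}\oplus1$, and so do those supported in the last column. Moving all $\SL_{m-1}$-parts of $AG^{-1}$ and of the factors of $G$ to the left gives
\begin{equation}\label{reduce}
A=(A'\oplus1)\,T_1\cdots T_{K+4}.
\end{equation}
Here $A'$ is holomorphic and null-homotopic in $\SL_{m-1}(\C)$, and the $T_j$ lie alternately in these two groups.

Summing $O(1+d/m)$ over $m\le n$ proves the first claim. For the second we use Tavgen's interleaving argument \cite{Ta}. Suppose that $A'$ is an alternating product of unitriangular matrices. After padding with identities, we may assume that this product has the same length and pattern as $T_1\cdots T_{K+4}$. Moving its $j$-th factor next to $T_j$ writes $A$ as an alternating product of that same length. By induction on $m$, one length $O(d)$ works for all $m$.
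\end{proof}

Let $\cU$ be the set of products of three holomorphic unipotent matrices, of any size. Given a block decomposition, let $u_j$ and $l_j$ denote block upper and lower unitriangular matrices. We have
\begin{equation}\label{block}
D_1,D_2\in\cU\quad\Longrightarrow\quad u_1l_1u_2l_2\,(D_1\oplus D_2)\in\cU .
\end{equation}
Indeed, write $D_1\oplus D_2=E_1E_2E_3$ with block diagonal unipotent $E_j$. With new $u_2'$ and $l_2'$, the product equals
$$(u_1l_1E_1u_1^{-1})(u_1u_2'E_2)(l_2'E_3),$$
and all three factors are unipotent. The same regrouping, compare \cite[Lemma 2.1]{Br2}, shows that $\cU$ contains all products of four unitriangular matrices. The next lemma is a form of Higman's linearization trick.

\begin{lemma}\label{pack}
If $T$ is a product of $k$ transvections, then $T\oplus I_k\in\cU$.
\end{lemma}

\begin{proof}
Let $T=(I+p_1q_1)\cdots(I+p_kq_k)$. Let $P$ have the columns $p_j$, let $Q$ have the rows $q_j$, and let $N$ be the strictly upper triangular part of $QP$. Expanding the product gives $T=I+P(I-N)^{-1}Q$. Therefore
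$$\begin{pmatrix}I&P(I-N)^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-QT^{-1}&I-N\end{pmatrix}(T\oplus I)
=\begin{pmatrix}I&0\\-Q&I\end{pmatrix}
\begin{pmatrix}I&P\\0&I+QP-N\end{pmatrix}.$$
Write this as $uE(T\oplus I)=lE'$. Both $N$ and $QP-N$ are strictly triangular. So $T\oplus I=E^{-1}(u^{-1}lu)(u^{-1}E')$ is a product of three unipotent matrices.
\end{proof}

The last lemma refines the stable range reduction of Dennis and Vaserstein \cite{DV}.

\begin{lemma}\label{pivot}
Let $A\in\SL_{m'+m}(\cO(X))$, with diagonal blocks of sizes $m'$ and $m$.
\begin{enumerate}
\item[(a)] If $m'\ge m+d$, then $A=u_1l_1u_2l_2(A'\oplus I_m)$ for some $A'\in\SL_{m'}(\cO(X))$.
\item[(b)] If $m'>m+d$, there is $A'\in\SL_{m'}(\cO(X))$ such that, for every $D\in\SL_m(\cO(X))$, the matrix $A$ is conjugate to one of the form
$$u_1l_1u_2l_2\,\big((D^{-1}\oplus I)A'\oplus D\big).$$
\end{enumerate}
\end{lemma}

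\begin{proof}
Write $A=\left(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\right)$. Consider the triples $(x,[z],Z)$ with $[z]\in\mathbb P^{m-1}$, $Z\in\C^{m'\times m}$ and $(b(x)+Zb'(x))z=0$. This equation has no solution $Z$ if $b'(x)z=0$, and it imposes $m'$ conditions otherwise. So the triples form an analytic set of dimension at most $d+m-1+(m-1)m'<mm'$. For almost all constant $Z$, the matrix $b+Zb'$ thus has rank $m$ everywhere.

After splitting off a factor $u_1$, we may assume that $b$ has a holomorphic left inverse $b^+$. Adding $(D-b')b^+$ times the first block row to the second turns $b'$ into $D$. Eliminating with this block gives $A=u_1l_1u_2l_2(S\oplus D)$, where
$$S=a-bD^{-1}\big(a'+(D-b')b^+a\big).$$
The choice $D=I$ proves (a).

In case (b), the cokernel of $b$ is a stably trivial bundle of rank greater than $d$. Since $X$ has the homotopy type of a complex of dimension at most $d$ \cite{Ham}, it is trivial by the Oka--Grauert principle. After a block diagonal conjugation we may thus take $b=\binom I0$ and $b^+=(I\ \,0)$. Writing $a=\binom{a_1}{a_2}$ accordingly, we get $S=(D^{-1}\oplus I)A'$ with $A'=\binom{b'a_1-a'}{a_2}$, which does not depend on $D$.
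\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The first claim is part of Proposition~\ref{count}. Put $s=d+1$. By the same proposition there is $k=O(d\log(2d))$ such that every null-homotopic element of $\SL_s(\cO(X))$ is a product of $k$ transvections. Assume $n\ge3s+2k$, and let $A'$ be given by Lemma~\ref{pivot}(b) with $m=s+k$ and $m'=n-m$.

Apply Lemma~\ref{pivot}(a) to $A'$ repeatedly, with a last block of size one, and interleave the factors as above. This gives
$$A'=U_1L_1U_2L_2\,(A_0\oplus I),\qquad A_0\in\SL_s(\cO(X)).$$
Here the $U_j$ and $L_j$ are upper and lower unitriangular, and their upper left $s\times s$ block is the identity. Matrices of either shape are normalized by $\SL_s\oplus I$.

The choice $D=I$ in Lemma~\ref{pivot}(b) shows that $A_0\oplus I$ is null-homotopic in $\SL_n(\C)$. The inclusion $\SL_s(\C)\to\SL_n(\C)$ is $2s$-connected and $d<2s$, so $A_0$ is null-homotopic in $\SL_s(\C)$. Now choose $D=A_0\oplus I_k$. Then $D\in\cU$ by Lemma~\ref{pack}. Moreover,
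$$(D^{-1}\oplus I)A'=(A_0^{-1}\oplus I)\,U_1L_1U_2L_2\,(A_0\oplus I)$$
is a product of four unitriangular matrices, so it also lies in $\cU$. By Lemma~\ref{pivot}(b) and \eqref{block}, $A\in\cU$.
\end{proof}

\end{document}
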